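\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Log-log blow up at $m$ points by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fan's theorem that the focusing mass-critical
nonlinear Schr\"odinger equation in dimensions one and two has solutions with
log-log blow up at exactly $m$ prescribed points. We glue translates of one
Merle--Rapha\"el solution by a contraction argument that starts at the blow up
time. The gluing needs no modulation analysis and no topological argument.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\in\{1,2\}$ and $p=1+4/d$. The focusing mass-critical nonlinear
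Schr\"odinger equation on $\R^d$ is
\begin{equation}\label{nls}
iu_t+\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u .
\end{equation}
Since $p\in\{5,3\}$, the nonlinearity is a monomial in $u$ and $\bar u$. The
flow preserves the mass $\|u\|_2^2$, the momentum $\Im\int\bar u\nabla u$, and
the energy
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.
\]
The symmetries we use are translations, the reflection $x\mapsto-x$, the
scaling $u\mapsto\mu^{d/2}u(\mu^2t,\mu x)$, and the time reversal
$u\mapsto\bar u(-t,x)$.

\subsection{The problem and the main result}
Equation \eqref{nls} is locally well posed in $H^1$, and $H^k$ regularity of
the data persists throughout the lifespan \cite{Caz,Tao}. If the lifespan ends
at a finite time $T$, then $\|\nabla u(t)\|_2\to\infty$ as $t\to T$. Blow up
is described in terms of the ground state $Q$, the positive radial $H^1$
solution of $\Delta Q-Q+Q^p=0$, which satisfies $E(Q)=0$.

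Merle \cite{Me} produced solutions with any finite set of blow up points by
adding explicit pseudo-conformal solutions and integrating from the blow up
time. These blow up at the rate $(T-t)^{-1}$. The rate of stable blow up is the
log-log rate. It was first obtained rigorously by Perelman \cite{Pe}, and Merle
and Rapha\"el \cite{MR05,MR03,MR04,MR06} proved it for all data of negative
energy and mass slightly above that of $Q$. Planchon and Rapha\"el \cite{PR}
carried this regime over to domains. Fan \cite[Theorem 1.1]{Fan} then proved
the log-log counterpart of Merle's theorem. Our purpose is to give a simpler
proof of Fan's result, which we obtain in the following form.

\begin{thm}\label{main}
Let $d\in\{1,2\}$, $m\ge1$, and let $x_1,\dots,x_m\in\R^d$ be distinct. There
are $T\in(0,\infty)$ and a solution $u\in C([0,T);H^2)$ of \eqref{nls}, blowing
up at time $T$, of the form
\begin{equation}\label{decomp}
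u(t,x)=\sum_{j=1}^m\frac{1}{\lambda(t)^{d/2}}\,
Q\Big(\frac{x-x_j}{\lambda(t)}\Big)e^{-i\gamma(t)}+\Xi(t,x),
\end{equation}
where $\gamma(t)\in\R$ and, as $t\to T$,
\begin{equation}\label{rates}
\lambda(t)\sqrt{\frac{\ln|\ln(T-t)|}{T-t}}\to\sqrt{2\pi},
\qquad \lambda(t)\|\Xi(t)\|_{H^1}\to0 .
\end{equation}
Outside any neighborhood of $\{x_1,\dots,x_m\}$, $u(t)$ stays bounded in $H^2$.
\end{thm}

\begin{rem}
The only earlier proof we know of is the one in \cite{Fan}, which runs forward
in time. It re-derives the modulation, virial and Lyapunov estimates of Merle
and Rapha\"el for $m$ coupled bubbles, inside a bootstrap that also propagates
regularity. A topological argument then adjusts the blow up times and points.
Here we use only the \emph{statement} of the one-bubble theorem
(Theorem~\ref{MR} below), for a single solution. The times and points are
correct by translation invariance.
\end{rem}

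We deduce Theorem \ref{main} from a gluing theorem in which $Q$ plays no role.
To state it, we reverse time so that blow up occurs as $t\downarrow0$, and put
\[
\ell=\ell(t)=\ln(10+|\ln t|)\ge2,\qquad 0<t\le1 .
\]

\begin{defn}\label{bubble}
A \emph{bubble} is a solution $v\in\bigcap_kC((0,1];H^k)$ of \eqref{nls} such
that, for some constant $C$,
\begin{itemize}
\item[(B1)] $\|v(1)\|_{H^k}\le\exp((k+2)^C)$ for all $k\ge0$;
\item[(B2)] $\|\nabla v(t)\|_2\le\ell(t)^Ct^{-1/2}$ for $0<t\le1$;
\item[(B3)] for each $r>0$, $\int_{|x|\ge r}|v(t)|^2\le\frac18$ for all small
$t$.
\end{itemize}
\end{defn}

\begin{thm}[gluing]\label{glue}
Let $v_1,\dots,v_m$ be bubbles and let $x_1,\dots,x_m\in\R^d$ be distinct.
There are $t_0>0$ and a solution $u\in C((0,t_0];H^2)$ of \eqref{nls} with
\[
\sup_{0<t\le t_0}\Big\|u(t)-\sum_{j=1}^mv_j(t,\cdot-x_j)\Big\|_{H^2}<\infty .
\]
\end{thm}

\begin{rem}
Integration from the blow up time goes back to \cite{Me}. The weighted
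contraction we use for it follows Ogawa and Tsutsumi \cite{OT90}, Burq,
G\'erard and Tzvetkov \cite{BGT}, and Godet \cite{Go}. The use of a regular
solution with data at the blow up time, chosen so that the interaction vanishes
to high order, is due to Bourgain and Wang \cite{BW}; see \cite{RSZ} for
several bubbles. All these works concern pseudo-conformal bubbles. Li \cite{Li}
recently glued bubbles given by matched expansions for an energy-supercritical
equation. Fan points out in \cite{Fan} that, for log-log bubbles, the remainder
$\Xi$ obstructs a direct backward construction. What is new here is the way
around this obstruction, explained in Subsection \ref{heur}.
\end{rem}

\begin{rem}
Regularity of log-log solutions away from the singularity was studied by
Rapha\"el and Szeftel \cite{RS}, Zwiers \cite{Zw}, Holmer and Roudenko
\cite{HR}, and Fan \cite{Fan}. We borrow their scheme of a rough global bound
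followed by an iteration over nested cutoffs. We prove the version we need from
the beginning, since the growth of the constants with the number of derivatives
matters to us. Modified energies like the one in Lemma \ref{unit} appear in
\cite{RS,OV,PTV}, and the weighted Gagliardo--Nirenberg argument in
Lemma~\ref{gain} is of the type used in \cite{OT91}. We do not need, and do not
reprove, the finite-regularity result \cite[Theorem 1.2]{Fan}.
\end{rem}

\subsection{Notation}
Constants $C$, including those implicit in $\lesssim$, may depend on the
bubbles, on the points $x_j$, and on a fixed radius $r$. They never depend on
time or on the integers $k,n,j$. We write
\[
M_k\quad\text{for any constant bounded by }\exp\big((k+2)^C\big).
\]
Like $C$, it may change from line to line. Thus $C^{k^2}$, $(Ck^2)!$,
$M_{Ck+C}$ and $(M_k)^{Ck+C}$ are all of the form $M_k$.

We set $\langle g,h\rangle=\Re\int g\bar h$ and
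$\|g\|_{H^s}=\|(1-\Delta)^{s/2}g\|_2$. The tensor of $k$-th derivatives is
$\nabla^kg$, and $\|g\|_{C^k}=\max_{|\beta|\le k}\sup|\partial^\beta g|$. The
Wiener norm $\|g\|_W=\|\hat g\|_1$ is submultiplicative, and
$\|g\|_\infty\lesssim\|g\|_W\lesssim\|g\|_{H^s}$ for fixed $s>d/2$. Young's
inequality and $|\xi_1+\dots+\xi_p|\le p\max|\xi_i|$ give, for all $\mu>0$ and
$k\ge0$,
\begin{equation}\label{prod}
\|(\mu-\Delta)^{k/2}(g_1\cdots g_p)\|_2
\le p^k\sum_{i=1}^p\|(\mu-\Delta)^{k/2}g_i\|_2\prod_{j\ne i}\|g_j\|_W .
\end{equation}

Let $\zeta:\R\to[0,1]$ be $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with
$\zeta'(s)=ce^{-1/s}e^{-1/(1-s)}$ on $(0,1)$. By Cauchy's estimates,
$\|\zeta\|_{C^k}\le C^{k+1}(k!)^2$. For $r>0$ and $1\le a<b\le6$, the cutoff
\[
\psi_{a,b}(x)=\zeta\Big(\frac{|x/r|^2-a^2}{b^2-a^2}\Big)
\]
vanishes for $|x|\le ar$ and equals $1$ for $|x|\ge br$. The chain and Leibniz
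rules give
\begin{equation}\label{cut}
\|\psi_{a,b}\|_{C^k}\le M_k(b-a)^{-k},\qquad
\|\psi g\|_{H^k}\le C^{k+1}\|\psi\|_{C^k}\|g\|_{H^k}.
\end{equation}

\subsection{The theorem of Merle and Rapha\"el, and heuristics for the gluing}
\label{heur}
Apart from the standard local theory and Strichartz estimates, we quote one
result.

\begin{thm}[Merle--Rapha\"el]\label{MR}
Let $d\in\{1,2\}$. There is $\alpha^*>0$ with the following property. Let
$u_0\in H^1$ have negative energy, zero momentum, and
$\|Q\|_2^2<\|u_0\|_2^2<\|Q\|_2^2+\alpha^*$. Then the solution with $u(0)=u_0$
blows up at a finite time $T>0$. With
$\lambda(t)=\|\nabla Q\|_2/\|\nabla u(t)\|_2$ and suitable $x(t)\in\R^d$,
$\gamma(t)\in\R$, one has, as $t\to T$,
\[
\lambda(t)\sqrt{\frac{\ln|\ln(T-t)|}{T-t}}\to\sqrt{2\pi},\qquad
e^{i\gamma(t)}\lambda(t)^{d/2}u\big(t,\lambda(t)\,\cdot+x(t)\big)\to Q
\ \text{ in }\dot H^1 .
\]
\end{thm}

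Blow up is proved in \cite{MR05,MR03}, convergence to $Q$ in \cite{MR04}, and
the exact rate in \cite{MR06}. As in \cite{Fan}, the case $d=2$ rests on a
spectral property, which has a numerically assisted proof in \cite{FMR}.

Here is the idea of Theorem \ref{glue}. The equation linearized at a bubble has
a potential of size $\ell^C/t$. Gronwall's inequality therefore lets an error
made at time $t$ grow by the factor $\exp(\ell^C|\ln t|)$. This exceeds every
power of $1/t$, but an error of size $\exp(-|\ln t|^{1+\delta})$ would be
harmless.

Simply cutting off the bubbles gives an error of size one, because of the
radiation they leave behind. So we keep the radiation. We take its limit at
$t=0$ on an annulus around each $x_j$, and use these limits as the data of one
\emph{regular} solution $Z$. On the $j$-th annulus, $Z$ and the $j$-th bubble
are smooth solutions of the same equation that agree at $t=0$. Hence they have
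the same Taylor series in $t$, and switching from one to the other there costs
$O(t^k)$ for every $k$. We show that the implied constant is of the form $M_k$.
Optimizing in $k$ then gives the error $\exp(-|\ln t|^{1+\delta})$.

\subsection{Strategy and organization}
Section \ref{one} provides a log-log bubble and states the regularity of
bubbles, Lemma \ref{reg}. Section \ref{many} defines the approximate solution
and states its error bound, Lemma \ref{approx}. These two lemmas are proved in
Sections~\ref{pfone} and \ref{pfmany}. Section \ref{pfmain} corrects the
approximate solution to an exact one and proves Theorems \ref{glue} and
\ref{main}. Both dimensions are treated together.

\section{Description of the building block: one bubble}\label{one}

\subsection{Choice of the data}
\begin{lem}\label{exist}
There are a bubble $v$ and functions $\lambda(t)>0$, $\gamma(t)\in\R$ such
that, as $t\to0$,
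\[
\lambda(t)\sqrt{\frac{\ln|\ln t|}{t}}\to\sqrt{2\pi},\qquad
\lambda(t)\big\|v(t)-\lambda(t)^{-d/2}Q(\cdot/\lambda(t))e^{i\gamma(t)}
\big\|_{H^1}\to0 .
\]
\end{lem}

\begin{proof}
Since $E(Q)=0$, we have $E((1+\epsilon)Q)<0$ for $\epsilon>0$. Define $u_0$ by
$\hat u_0=(1+\epsilon)\mathbf 1_{|\xi|\le N}\hat Q$, with $\epsilon$ small and
then $N$ large. This function is real and even, satisfies the hypotheses of
Theorem \ref{MR}, and has $\|u_0\|_2^2\le\|Q\|_2^2+\frac1{10}$. Scaling
preserves these properties and the compactness of the Fourier support, so we
may assume that $T=1$. Put $v(t)=\bar u(1-t)$, and reverse time in the
parameters as well. Then $v(t)$ is even, $\lambda$ has the stated asymptotics,
and (B1), (B2) hold.

Let $q(t,y)=e^{-i\gamma}\lambda^{d/2}v(t,\lambda y)$ and
$a(t)=x(t)/\lambda(t)$. Then $q-Q(\cdot-a)\to0$ in $\dot H^1$. As $q$ is even,
it follows that $\|\nabla Q(\cdot-a)-\nabla Q(\cdot+a)\|_2\to0$. This norm is a
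continuous function of $a$, positive for $a\ne0$, with a positive limit at
infinity. Hence $a\to0$, and $q\to Q$ in $\dot H^1$. Since $\|q\|_2$ is
constant, the second limit follows, and also $q\rightharpoonup Q$ in $L^2$. For
any $r,R>0$ we get
\[
\liminf_{t\to0}\int_{|x|<r}|v|^2\ge\liminf_{t\to0}\int_{|y|<R}|q|^2
\ge\int_{|y|<R}Q^2 .
\]
Letting $R\to\infty$ and using conservation of mass gives (B3).
\end{proof}

\subsection{Regularity of a bubble}
\begin{lem}\label{reg}
Let $v$ be a bubble and $r>0$. For all $k\ge0$ and $0<t\le1$,
\begin{gather}
\|v(t)\|_{H^k}\le M_k\,\ell(t)^{Ck^2}\,t^{-k/2},\label{rough}\\
\|v(t)\|_{H^k(|x|>3r)}+\|v(t)\|_{C^k(|x|\ge3r)}\le M_k.\label{outer}
\end{gather}
\end{lem}

By \eqref{outer} and the equation, $\partial_tv$ is bounded in each
$C^k(|x|\ge3r)$. So $v(t)$ converges in these spaces as $t\to0$, and the limit
$v^*$ satisfies $\|v^*\|_{C^k(|x|\ge3r)}\le M_k$.

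\section{Description of the approximate solution: $m$ bubbles}\label{many}
Let $v_j$ and $x_j$ be as in Theorem \ref{glue}. Fix $r>0$ with
$|x_i-x_j|>12r$ for $i\ne j$, and set
\begin{gather*}
V_j(t)=v_j(t,\cdot-x_j),\qquad \Omega_j=\{4r\le|x-x_j|\le5r\},\\
\chi_j=1-\psi_{4,5}(\cdot-x_j),\qquad
\phi_j=(\psi_{3,4}-\psi_{5,6})(\cdot-x_j).
\end{gather*}
Thus $\chi_j$ drops from $1$ to $0$ across $\Omega_j$, while $\phi_j$ equals
$1$ on $\Omega_j$ and is supported in $\{3r\le|x-x_j|\le6r\}$. Let $Z$ solve
\eqref{nls} with
\[
Z(0)=\sum_{j=1}^m\phi_j\,v_j^*(\cdot-x_j)\in C_c^\infty(\R^d).
\]
We have $\|Z(0)\|_{H^k}\le M_k$. Fix $t_1\in(0,1)$ in the lifespan of $Z$, and
for $0<t\le t_1$ define
\[
U=Z+\sum_{j=1}^m\chi_j(V_j-Z),\qquad F=iU_t+\Delta U+f(U).
\]
By \eqref{outer},
\begin{equation}\label{UV}
U-\sum_jV_j=\Big(1-\sum_j\chi_j\Big)Z-\sum_j(1-\chi_j)V_j
\quad\text{is bounded in }H^2 .
\end{equation}

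\begin{lem}\label{approx}
There is $\delta>0$ such that
$\|F(t)\|_{H^2}\le t\exp(-|\ln t|^{1+\delta})$ for all small $t>0$.
\end{lem}

\section{Proof of Lemma \ref{reg}: one bubble}\label{pfone}

\subsection{Rough control}
We first prove a polynomial bound on time intervals of length at most one. In
the next lemma $C$ depends only on $d$.

\begin{lem}\label{unit}
Let $k\ge2$ and $A\ge2$. Let $u\in\bigcap_nC(I;H^n)$ solve \eqref{nls} on a
compact interval $I$ with $|I|\le1$. Assume that $\sup_I\|u\|_{H^1}\le A$ if
$k=2$, and that $\sup_I\|u\|_{H^2}\le A$ if $k\ge3$. Then for every $s\in I$,
\[
\sup_I\|\nabla^ku\|_2\le2\|\nabla^ku(s)\|_2+A^{Ck^2}.
\]
\end{lem}

\begin{proof}
Put $X=\sup_I\|\nabla^ku\|_2$. The real differential $f'(u)$ is symmetric,
being the Hessian of $|u|^{p+1}/(p+1)$. Set
\[
L=-\Delta-f'(u),\qquad z=\nabla^{k-1}u,\qquad R=\nabla^{k-1}f(u)-f'(u)z,
\]
so that $z_t=-iLz+iR$. We use the linearized energy
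\[
\mathcal E=\langle Lz,z\rangle=\|\nabla^ku\|_2^2-\langle f'(u)z,z\rangle .
\]
As $\langle Lz,iLz\rangle=0$, we have
$\mathcal E'=2\langle Lz,iR\rangle-\langle\partial_t(f'(u))z,z\rangle$. Hence
\begin{gather}
|\mathcal E'|\lesssim X\|\nabla R\|_2+\|u\|_\infty^{p-1}\|z\|_2\|R\|_2
+\|u\|_\infty^{p-2}\|u_t\|_2\|z\|_4^2,\label{dE}\\
\big|\mathcal E-\|\nabla^ku\|_2^2\big|\lesssim\|u\|_{2p-2}^{p-1}\|z\|_4^2
\lesssim A^{p-1}\|z\|_4^2.\label{bE}
\end{gather}
We claim that
\begin{equation}\label{claim}
X^2\le\|\nabla^ku(s)\|_2^2+A^{Ck}(1+X)^{2-\frac1{2k}} .
\end{equation}
This implies the lemma: if $X\ge\max(1,2\|\nabla^ku(s)\|_2)$, then
\eqref{claim} gives $X^{1/(2k)}\le6A^{Ck}$. In proving the claim we use the
embedding $H^{1/2}\subset L^4$.

\emph{The case $k=2$.} Here $R=0$, $\|u_t\|_2\lesssim X+A^p$, and
$\|z\|_4^2\lesssim A(A+X)$. By H\"older's and Sobolev's inequalities,
\[
\|f(u)\|_{W^{1,(p+1)/p}}\lesssim\|u\|_{2p+2}^{p-1}\|u\|_{H^1}\lesssim A^p .
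\]
The pair $(p+1,p+1)$ is admissible, so the Strichartz estimates \cite{Caz,Tao}
give $\|u\|_{L^{p+1}(I;W^{1,p+1})}\lesssim A^p$. Since $p+1\ge4$, we have
$\|u\|_\infty+\|z\|_4\lesssim A+\|u\|_{W^{1,p+1}}$. Therefore
$\int_I\|u\|_\infty^{p-2}\|z\|_4^2\,dt\le A^C$. Integrating \eqref{dE} and
using \eqref{bE}, we get $X^2\le\|\nabla^2u(s)\|_2^2+A^C(1+X)$.

\emph{The case $k\ge3$.} Now $\|u\|_\infty\lesssim A$ and
$\|u_t\|_2\lesssim A^p$. Let $Y=\sup_I\|u\|_{H^{k-1/2}}$. Then
$\|z\|_2+\|z\|_4\le C^kY$, and interpolation between $L^2$ and $H^k$ gives
\begin{equation}\label{Y}
Y\le C^kA(1+X)^{1-\frac1{2k}} .
\end{equation}
Each component of $R$ or $\nabla R$ is a sum of at most $p^k$ products of $p$
derivatives of $u$ or $\bar u$. In each product the total order is at most $k$,
and at least two factors are differentiated. Its symbol is thus bounded by
$\langle\xi\rangle^{k-1}\langle\xi'\rangle$, where $\xi$ and $\xi'$ are the
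largest and second largest of the $p$ frequencies and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\tilde u$ have Fourier transform
$|\hat u(\xi)|+|\hat u(-\xi)|$. By Plancherel's theorem and H\"older's
inequality,
\[
\|R\|_{H^1}\le C^k\|\langle\nabla\rangle^{k-1}\tilde u\|_4\,
\|\langle\nabla\rangle\tilde u\|_4\,\|\tilde u\|_\infty^{p-2}
\le C^kA^{p-1}Y .
\]
So the right sides of \eqref{dE} and \eqref{bE} are at most $A^{Ck}(XY+Y^2)$.
Integrating and using \eqref{Y} gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of \eqref{rough}]
For $k\le1$ this is conservation of mass and (B2). Let $k\ge2$. For $n\ge0$
consider the solution
\[
v^{(n)}(\tau,y)=2^{-nd/2}v(4^{-n}\tau,2^{-n}y),\qquad \tau\in I=[\tfrac14,1],
\]
and put $X_n=\sup_I\|\nabla^kv^{(n)}\|_2$. Suppose that each $v^{(n)}$
satisfies the hypothesis of Lemma \ref{unit} with $A=A_n:=\ell(4^{-n})^C$. For
$n\ge1$ we have
$\|\nabla^kv^{(n)}(1)\|_2=2^{-k}\|\nabla^kv^{(n-1)}(\frac14)\|_2$. So the lemma
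with $s=1$, together with (B1), gives
\[
X_0\le M_k+A_0^{Ck^2},\qquad X_n\le\tfrac12X_{n-1}+A_n^{Ck^2}.
\]
Since $A_n$ increases, $X_n\le M_k+2A_n^{Ck^2}$. Undoing the scaling gives
\eqref{rough} on $[4^{-n-1},4^{-n}]$. For $k=2$, the hypothesis on $v^{(n)}$
follows from (B2). For $k\ge3$, it follows from the case $k=2$ of
\eqref{rough}.
\end{proof}

For every integer $N\ge0$ we have $\ell^N\le N!\,e^\ell\lesssim N!\,t^{-1/6}$.
Thus \eqref{rough} implies
\begin{equation}\label{rough2}
\|v(t)\|_{H^k}\le M_k\,t^{-k/2-1/6}.
\end{equation}

\subsection{A first gain away from the origin}
We next show that, away from the origin, the potential is integrable in time.

\begin{lem}\label{gain}
Let $\psi=\psi_{1,2}$. Then $\|\psi v(t)\|_W^{p-1}\lesssim t^{-2/3}$ for
$0<t\le1$.
\end{lem}

\begin{proof}
By continuity it suffices to consider small $t$. The local energy
\[
E_\psi(t)=\int\psi^2\Big(\frac12|\nabla v|^2-\frac1{p+1}|v|^{p+1}\Big)
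\]
satisfies $E_\psi'=-\langle\nabla(\psi^2)\cdot\nabla v,v_t\rangle$. From
$\|v\|_\infty\lesssim\|v\|_2^{1-d/4}\|v\|_{H^2}^{d/4}$ we get
$\|v_t\|_2\lesssim\|v\|_{H^2}$. So \eqref{rough} gives
$|E_\psi'|\le\ell^Ct^{-3/2}$ on $(0,1]$, and hence
$E_\psi(t)\le\ell^Ct^{-1/2}$.

We apply the Sobolev inequality $\|g\|_{d/(d-1)}\le\|\nabla g\|_1$ to
$g=\psi v^2$. When $d=1$ we first bound $\int\psi^2|v|^6$ by
$\|g\|_\infty^2\int_{|x|\ge r}|v|^2$. In both dimensions, (B3) yields
\begin{align*}
\int\psi^2|v|^{p+1}\le\|\nabla(\psi v^2)\|_1^2
&\le\big(2\|v\|_{L^2(|x|\ge r)}\|\psi\nabla v\|_2+C\big)^2\\
&\le\|\psi\nabla v\|_2^2+C .
\end{align*}
Thus $E_\psi\ge\frac14\|\psi\nabla v\|_2^2-C$, and
$\|\psi v\|_{H^1}\le\ell^Ct^{-1/4}$. Finally,
\begin{align*}
\|\psi v\|_W^4&\lesssim\|\psi v\|_2^2\,\|\psi v\|_{H^1}^2
\le\ell^Ct^{-1/2}&&(d=1),\\
\|\psi v\|_W^2&\lesssim\|\psi v\|_{H^{11/10}}^2
\le\|\psi v\|_{H^1}^{9/5}\|\psi v\|_{H^2}^{1/5}\le\ell^Ct^{-13/20}&&(d=2).
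\end{align*}
Both $\frac12$ and $\frac{13}{20}$ are less than $\frac23$.
\end{proof}

\subsection{Propagation of regularity}
\begin{proof}[Proof of \eqref{outer}]
Fix $k$ and put $a_n=2+n/(2k+2)$. For $0\le n\le2k+1$ let
$\psi_n=\psi_{a_n,a_{n+1}}$ and $g_n=\psi_nv$. Then $g_n=v$ for $|x|\ge3r$, and
$\|\psi_n\|_{C^{3k+3}}\le M_k$ by \eqref{cut}. We have
$g_n=\psi v-(1-\psi_n)\psi v$ and
$\|1-\psi_n\|_W\lesssim\|1-\psi_n\|_{H^2}\le M_k$. So Lemma~\ref{gain} gives
$\|g_n\|_W^{p-1}\le M_kt^{-2/3}$.

Since $\psi_n=1$ on the support of $\psi_{n+1}$,
\[
(i\partial_t+\Delta)g_{n+1}
=2\nabla\psi_{n+1}\cdot\nabla g_n+(\Delta\psi_{n+1})g_n-\psi_{n+1}f(g_n).
\]
We apply Duhamel's formula from time $1$, with (B1), \eqref{prod} and
\eqref{cut}. This gives a constant $K\ge1$ of the form $M_k$ such that, for
$n\le2k$ and $j\le3k$,
\begin{equation}\label{step}
\|g_{n+1}(t)\|_{H^j}\le K+K\int_t^1
\big(\|g_n(\tau)\|_{H^{j+1}}+\tau^{-2/3}\|g_n(\tau)\|_{H^j}\big)\,d\tau .
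\end{equation}
We claim that each new cutoff gains a factor $t^{1/3}$:
\begin{equation}\label{ind}
\|g_n(t)\|_{H^j}\le(17K)^{n+1}\big(1+t^{\frac{n-2j}3-\frac16}\big)
\qquad(n\le2k+1,\ \ n+j\le3k+1).
\end{equation}
For $n=0$ this follows from \eqref{rough2}, after enlarging $K$. Assume it for
some $n\le2k$. Let $n+1+j\le3k+1$ and $\sigma=\frac{n+1-2j}3-\frac16$. The
integrand in \eqref{step} is at most
$(17K)^{n+1}(1+\tau^{-2/3}+2\tau^{\sigma-1})$. As $|\sigma|\ge\frac16$, we have
$\int_t^1\tau^{\sigma-1}d\tau\le6(1+t^\sigma)$. This proves \eqref{ind} for
$n+1$.

For $n=2k+1$ and $j=k$, the exponent of $t$ in \eqref{ind} is positive. Hence
$\|g_{2k+1}(t)\|_{H^k}\le2(17K)^{2k+2}\le M_k$. This is the $H^k$ bound in
\eqref{outer}. The $C^k$ bound follows by Sobolev embedding, with $k+2$ in
place of $k$.
\end{proof}

\section{Proof of Lemma \ref{approx}: $m$ bubbles}\label{pfmany}

\subsection{Comparison on the annuli}
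Let $w_j=V_j-Z$. We show that
\begin{equation}\label{flat}
\|w_j(t)\|_{C^3(\Omega_j)}\le M_kt^k\qquad(k\ge0,\ 0<t\le t_1).
\end{equation}
The solution $Z$ is bounded in $H^2$, hence in $W$, on $[0,t_1]$. By
\eqref{prod} and Gronwall's inequality,
$\|Z(t)\|_{H^k}\le M_k\exp(C_1^{k+1}t)$ for some constant $C_1\ge1$. Fix $k$
and let $\tau_k=\min(t_1,C_1^{-2k-6})$. For $t\le\tau_k$ we get
$\|Z(t)\|_{H^{2k+5}}\le M_k$. Together with \eqref{outer}, this gives
\begin{equation}\label{both}
\|Z(t)\|_{C^{2k+3}(\Omega_j)}+\|V_j(t)\|_{C^{2k+3}(\Omega_j)}\le M_k
\qquad(t\le\tau_k).
\end{equation}
By the choice of $Z(0)$, we have $w_j(t)\to0$ in every $C^n(\Omega_j)$ as
$t\to0$. Hence, pointwise on $\Omega_j$,
\[
w_j(t)=i\int_0^t\big(\Delta w_j+f(V_j)-f(Z)\big)\,d\tau .
\]
Here $f(V_j)-f(Z)=Gw_j+H\bar w_j$, where $G,H$ are polynomials in $V_j$, $Z$
and their conjugates. The Leibniz rule and \eqref{both} give
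\[
\|w_j(t)\|_{C^n(\Omega_j)}\le M_k\int_0^t\|w_j(\tau)\|_{C^{n+2}(\Omega_j)}
\,d\tau\qquad(n\le2k+1,\ t\le\tau_k).
\]
We apply this for $n=3,5,\dots,2k+1$ and then use \eqref{both}. The result is
$\|w_j(t)\|_{C^3(\Omega_j)}\le(M_k)^{k+1}t^k$, which is \eqref{flat} for
$t\le\tau_k$. For $\tau_k\le t\le t_1$ we simply have
$\|w_j(t)\|_{C^3(\Omega_j)}\le C\le C\tau_k^{-k}t^k\le M_kt^k$.

\subsection{Size of the error}
Outside the annuli, $U$ coincides locally with $Z$ or with one of the $V_j$, so
$F=0$ there. On $\Omega_j$ we have $U=Z+\chi_jw_j$ and
\[
F=2\nabla\chi_j\cdot\nabla w_j+(\Delta\chi_j)w_j
+\big[f(Z+\chi_jw_j)-f(Z)\big]-\chi_j\big[f(Z+w_j)-f(Z)\big].
\]
Since $Z$ and $w_j$ are bounded in $C^3(\Omega_j)$, this gives
$\|F\|_{H^2}\lesssim\sum_j\|w_j\|_{C^3(\Omega_j)}$. By \eqref{flat} with $k+1$
in place of $k$, there is a fixed $N\ge1$ such that
\[
t^{-1}\|F(t)\|_{H^2}\le\exp\big((k+2)^N\big)\,t^k\qquad\text{for all }k\ge0 .
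\]
For small $t$ take $k=\lfloor|\ln t|^{1/N}\rfloor-2$. The right side is then at
most $\exp(4|\ln t|-|\ln t|^{1+1/N})$. Lemma \ref{approx} follows with
$\delta=1/(2N)$. \qed

\section{Proof of the main theorem}\label{pfmain}

\subsection{Proof of Theorem \ref{glue}}
For $0<t<1$ let
\[
\|g\|_{(t)}=\|(t^{-1}-\Delta)g\|_2,\qquad \omega(t)=\exp(-|\ln t|^{1+\delta}).
\]
This norm is invariant under the free Schr\"odinger flow and is nonincreasing
in $t$. It satisfies $\|g\|_{H^2}\le\|g\|_{(t)}\le t^{-1}\|g\|_{H^2}$. By
Cauchy--Schwarz, $\|g\|_W\lesssim t^{1-d/4}\|g\|_{(t)}$. Since $(p-1)d/4=1$,
estimate \eqref{prod} with $k=2$ and $\mu=t^{-1}$ becomes
\[
\|g_1\cdots g_p\|_{(t)}\lesssim\frac1t\,\|g_1\|_{(t)}
\prod_{i=2}^p\big(t\|g_i\|_{(t)}\big).
\]
By \eqref{rough} and \eqref{UV}, $t\|U(t)\|_{(t)}\le\ell^C$. So there is $C_2$
such that
\begin{equation}\label{lip}
\|f(U(t)+h_1)-f(U(t)+h_2)\|_{(t)}\le\frac{\ell(t)^{C_2}}t\,\|h_1-h_2\|_{(t)}
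\end{equation}
whenever $\|h_1\|_{(t)},\|h_2\|_{(t)}\le1$. On the other hand,
$\omega'/\omega=(1+\delta)|\ln t|^\delta/t$, and $|\ln t|^\delta$ eventually
exceeds any power of $\ell$. Using also Lemma \ref{approx}, we fix
$t_0\le t_1$ so small that
\begin{equation}\label{small}
\frac{\ell^{C_2}}t\,\omega\le\frac12\omega',\qquad
\|F(t)\|_{(t)}\le\omega\le\frac12\omega'\qquad\text{on }(0,t_0].
\end{equation}

Let $\mathcal B$ be the closed unit ball of the Banach space of functions
$h\in C((0,t_0];H^2)$ with finite norm
$\|h\|_*=\sup_t\|h(t)\|_{(t)}/\omega(t)$. For $h\in\mathcal B$ define
\[
\Phi h(t)=i\int_0^te^{i(t-\tau)\Delta}\big(f(U+h)-f(U)+F\big)(\tau)\,d\tau .
\]
Recall that $\|\cdot\|_{(t)}\le\|\cdot\|_{(\tau)}$ for $\tau\le t$, and that
$\int_0^t\omega'=\omega(t)$. By \eqref{lip} and \eqref{small}, the integral
converges absolutely in $H^2$, and
\[
\|\Phi0\|_*\le\tfrac12,\qquad
\|\Phi h_1-\Phi h_2\|_*\le\tfrac12\|h_1-h_2\|_* .
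\]
So $\Phi$ is a contraction of $\mathcal B$. If $h$ is its fixed point, then
$u=U+h$ solves \eqref{nls} on $(0,t_0]$. Since $\|h(t)\|_{H^2}\le1$, the
theorem follows from \eqref{UV}. \qed

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{glue} with every $v_j$ equal to the bubble $v$ of
Lemma~\ref{exist}, and call the resulting solution $u^\circ$. As $t\to0$,
\begin{multline*}
\lambda\Big\|u^\circ-\sum_{j=1}^m\lambda^{-d/2}
Q\Big(\frac{\cdot-x_j}\lambda\Big)e^{i\gamma}\Big\|_{H^1}\\
\le C\lambda+m\lambda\big\|v-\lambda^{-d/2}Q(\cdot/\lambda)e^{i\gamma}
\big\|_{H^1}\to0 .
\end{multline*}
In particular $\lambda\|\nabla u^\circ\|_{L^2(|x-x_j|<\rho)}\to\|\nabla Q\|_2$
for each $j$ and each small $\rho>0$, so blow up occurs at every $x_j$. Since
\eqref{outer} holds for every $r>0$, $u^\circ$ is bounded in $H^2$ outside any
neighborhood of these points.

Finally, put $T=t_0$ and $u(t)=\overline{u^\circ(T-t)}$, and replace
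$\lambda(t)$, $\gamma(t)$ by $\lambda(T-t)$, $\gamma(T-t)$. This gives
\eqref{decomp} and \eqref{rates}. \qed

\end{document}
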